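\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}

\title{Speed and height bounds of steady irrotational water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical problem of how fast and how high a steady irrotational gravity wave can be. We prove that every solitary wave has Froude number less than $1.332$. The previous bound was $1.3451$ and the computed maximum is $1.294$. We also prove that the height of every Stokes wave is less than $0.887$ times the depth under its trough and less than $0.19$ times its wavelength. The main tool is the maximum principle in the hodograph plane.
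\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

Consider a two-dimensional irrotational gravity wave, viewed in the frame in which it is steady. The water fills the region $\Omega=\{0<Y<\eta(X)\}$, and its velocity is $(u,v)=(\psi_Y,-\psi_X)$, where
\begin{equation}\label{stream}
\begin{aligned}
\Delta\psi&=0 &\quad&\text{in }\Omega,\\
\psi&=0 &&\text{on }Y=0,\\
\psi&=m &&\text{on }Y=\eta(X),\\
\tfrac12|\nabla\psi|^2+g\eta&=R &&\text{on }Y=\eta(X).
\end{aligned}
\end{equation}
The constants $g>0$, $m>0$ and $R$ are the gravity, the flux and the total head. All our waves are smooth, in the sense that $\eta$, $u$, $v$ and their derivatives are bounded. They are symmetric about the crest line $X=0$ and satisfy $\eta'<0$ on $(0,L/2)$. There are two kinds.

A \emph{Stokes wave} is periodic with wavelength $L<\infty$. We also allow Stokes waves of infinite depth, for which the condition on the bed is replaced by $(u,v)\to(c,0)$ as $Y\to-\infty$, with $c>0$.

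A \emph{solitary wave} has $L=\infty$, with $\eta\to d>0$ and $(u,v)\to(c,0)$ uniformly as $|X|\to\infty$. Its flux is $m=cd$ and its \emph{Froude number} is $\Fr=c/\sqrt{gd}$. For solitary waves, symmetry and monotonicity are no restriction \cite{CS,KLW}.

For both kinds we write $d=\inf\eta$ for the depth under the trough and $H=\sup\eta-\inf\eta$ for the height. We denote the fluid speeds at the crest and at the trough by $q_0$ and $q_1$, with $q_1=c$ for a solitary wave. Bernoulli's condition gives
\begin{equation}\label{height}
2gH=q_1^2-q_0^2.
\end{equation}

Our aim is to bound $\Fr$, $H/d$ and $H/L$ by absolute constants. The only result about water waves that the proofs take from the literature is the following one.

\begin{theorem}[Amick \cite{Am}]\label{thm:amick}
For every Stokes or solitary wave, the angle between the free surface and the horizontal is less than $\theta_*:=31.15^\circ$.
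\end{theorem}

We prove two theorems. The first and main one compares a wave with its depth.

\begin{theorem}\label{thm:depth}
Every solitary wave and every Stokes wave of finite depth satisfies
\begin{equation}\label{main}
q_1^3<1.774\,gm\qquad\text{and}\qquad H<0.887\,d .
\end{equation}
In particular, every solitary wave satisfies $\Fr<1.332$.
\end{theorem}

The second one compares a wave with its length.

\begin{theorem}\label{thm:length}
Every Stokes wave, of finite or infinite depth, satisfies $H<0.19\,L$.
\end{theorem}

Together they give a rigorous form of Miche's breaking criterion, whose customary constant is $0.142$.

\begin{corollary}\label{cor:miche}
Every Stokes wave of finite depth satisfies $H<0.22\,L\tanh(2\pi d/L)$.
\end{corollary}

The proof of Theorem~\ref{thm:depth} also bounds the \emph{flow force}
\[
\FF=\int_0^{\eta(0)}\Big(R-gY+\tfrac12u^2(0,Y)\Big)\,dY .
\]
A uniform stream of speed $q$ has flux $m$ and head $R$ exactly when $\frac12q^2+gm/q=R$. Let $c_*$ be the smaller positive root of this equation, and let $\FF_*$ be the flow force of the corresponding subcritical stream.

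\begin{corollary}\label{cor:force}
Every solitary wave and every Stokes wave of finite depth satisfies
\[
0<\FF_*-\FF<0.0473\,c_*^4/g .
\]
\end{corollary}

These constants are not sharp. Computations give $1.294$ for the largest Froude number \cite{LF}, $0.833$ for $H/d$ at the highest solitary wave, and $0.141$ for the largest value of $H/L$ \cite{Wi}. We do not reach these values, and proving them remains an open problem.

\subsection{History}

Starr \cite{St} obtained the bound $\Fr<\sqrt2$ in 1947; see also Keady and Pritchard \cite{KP}. It stood until 2025, when Lokharu and Weber \cite{LW} combined the conservation of flow force with Theorem~\ref{thm:amick} and proved that $\Fr<1.3451$. Theirs is the closest earlier work and the best bound known to us. It implies $H<0.905\,d$ for solitary waves. Theorem~\ref{thm:depth} improves both numbers and applies to periodic waves as well.

The limits on the height go back to the approximate calculations of Michell \cite{Mi} for deep water, McCowan \cite{Mc} for solitary waves, and Miche \cite{Me} for intermediate depths. Much less has been proved. Integrating Amick's bound over half a period gives $H<0.303\,L$, and we know of no better estimate that holds for all Stokes waves. For waves with constant favorable vorticity, including zero vorticity, height bounds were found by Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} \cite{CSV} and by Haziot and Strauss \cite{HS}. The latter authors showed that $H$ is less than twice the conformal depth.

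Benjamin and Lighthill \cite{BL} conjectured that the flow force of a wave lies between those of the two uniform streams with the same flux and head. They also expected a further barrier, set by the highest waves, to exclude much of that range. The inequality $\FF<\FF_*$ is known; see Benjamin \cite{Be}. Lokharu \cite{Lo} found the barrier $\FF>R^2/(2g)$, which allows $\FF_*-\FF$ to be as large as $\frac12mc_*-\frac18c_*^4/g$. Since $c_*^3<gm$, this exceeds $\frac38c_*^4/g$. For our class of waves, Corollary~\ref{cor:force} therefore narrows the range by a factor of more than seven.

In using the maximum principle we follow Haziot and Strauss \cite{HS}. They evaluate the surface equation between crest and trough, and they give the nonlocal terms a sign by applying the Hopf maximum principle to well-chosen auxiliary functions. In their adverse case they use a bound on the slope to control what remains. We work in the hodograph plane. There the equation between crest and trough becomes a linear ordinary differential equation with a single unknown term, and the maximum principle, together with the slope bound, estimates that term from below. The use of Amick's theorem to improve on Starr's bound is due to \cite{LW}. Integrating the stream function along lines in the hodograph plane is reminiscent of Brezis and Stampacchia \cite{BS}, and our auxiliary function is a classical Darboux transform.

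\subsection{Outline}

In Section~\ref{sect:reform} we pass to the hodograph plane and derive the differential equation. In Section~\ref{sect:depth} we estimate its solution from both sides and deduce Theorem~\ref{thm:depth} and Corollary~\ref{cor:force}. Section~\ref{sect:length} contains the proofs of Theorem~\ref{thm:length} and Corollary~\ref{cor:miche}.

\section{Reformulation}\label{sect:reform}

\subsection{The potential plane}

The stream function attains its maximum on the surface and its minimum on the bed. The Hopf lemma gives $u>0$ there, and hence $u>0$ throughout the fluid. Let $\phi+i\psi$ be the complex potential, with $\phi=0$ on the crest line. It maps the part $0<X<L/2$ of the fluid conformally onto the rectangle
\[
\PP=\{0<\phi<\ell,\ 0<\psi<m\}.
\]
Here $\ell=\infty$ for a solitary wave, and in infinite depth the range of $\psi$ is $(-\infty,m)$. We refer to the sides of $\PP$ as the top, the bed, the crest line $\phi=0$ and the trough line $\phi=\ell$. Write
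\[
u-iv=qe^{i\theta},\qquad \rho=\log q,\qquad \omega=\rho+i\theta,\qquad |\theta|<\pi/2 .
\]
Then $\omega$ is a holomorphic function of $\phi+i\psi$, so that
\begin{equation}\label{CR}
\rho_\phi=\theta_\psi,\qquad \rho_\psi=-\theta_\phi .
\end{equation}

On the top, $\theta$ is the angle at which the surface descends. Thus $0<\theta<\theta_*$ there, by Theorem~\ref{thm:amick}, while $\theta=0$ on the other sides. Since $Y_\phi=-q^{-1}\sin\theta$, differentiating Bernoulli's condition yields
\begin{equation}\label{bern}
q^2q_\phi=g\sin\theta\qquad\text{on the top}.
\end{equation}
In particular $\rho$ increases strictly along the top, from $\rho_0:=\log q_0$ to $\rho_1:=\log q_1$. So on the top we may write $\theta=\Theta(\rho)$, where $\Theta$ is continuous on $[\rho_0,\rho_1]$, vanishes at the endpoints, and satisfies $0<\Theta<\theta_*$ between them.

\subsection{The hodograph domain}

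From here until the end of Section~\ref{sect:depth}, the depth is finite.

\begin{lemma}\label{lem:hodo}
The function $\omega$ maps $\PP$ conformally onto
\[
\DD=\{\rho_0<\rho<\rho_1,\ 0<\theta<\Theta(\rho)\}.
\]
The function $\rho$ increases strictly along the path that descends the crest line, follows the bed, and ascends the trough line. Moreover, $\rho_\phi>0$ in $\PP$.
\end{lemma}

\begin{proof}
The maximum principle gives $\theta>0$ in $\PP$. By the Hopf lemma, $\theta_\phi>0$ on the crest line, $\theta_\psi>0$ on the bed, and $\theta_\phi<0$ on the trough line, away from the corners. In view of \eqref{CR}, this proves the second assertion. For a solitary wave the trough line is replaced by the point at infinity, where $\omega\to\rho_1$.

It follows that $\omega$ maps $\partial\PP$ continuously and one-to-one onto the Jordan curve $\partial\DD$. The first assertion is then a consequence of the argument principle.

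Finally, $\rho_\phi=\theta_\psi$ is bounded and harmonic. It is positive on the top and on the bed, and it vanishes on the vertical sides. Hence it is positive in $\PP$.
\end{proof}

We may therefore regard
\[
G:=m-\psi
\]
as a harmonic function of $(\rho,\theta)\in\DD$. It satisfies $0<G<m$ and vanishes on the upper boundary. It is continuous on $\overline\DD$, except at the point $(\rho_1,0)$ in the solitary case. The Cauchy--Riemann equations for the inverse map give
\begin{equation}\label{Gtheta}
G_\theta=-\operatorname{Re}\frac1{\omega'}=-\frac{\rho_\phi}{|\omega'|^2}<0\qquad\text{in }\DD .
\end{equation}
We set $G_0(\rho):=G(\rho,0)$ for $\rho_0<\rho<\rho_1$. Then $0<G_0\le m$, and $G_0=m$ on the interval that is the image of the bed.

\subsection{The equation between crest and trough}

Define
\begin{equation}\label{def:J}
J(\rho):=\int_0^{\Theta(\rho)}G(\rho,\theta)\sin\theta\,d\theta\qquad\text{for }\rho_0<\rho<\rho_1,
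\end{equation}
and $J:=0$ elsewhere. This function is continuous on $\R$ and positive on $(\rho_0,\rho_1)$. The weight $\sin\theta$ is chosen to match \eqref{bern}, so that the unknown curve $\Theta$ drops out of the following equation.

\begin{lemma}\label{lem:ode}
The function $J$ belongs to $C^{1,1}(\R)$, and
\begin{equation}\label{ode}
J''-J=\frac{e^{3\rho}}{g}-G_0(\rho)\qquad\text{for }\rho_0<\rho<\rho_1 .
\end{equation}
In particular $J=J'=0$ at both $\rho_0$ and $\rho_1$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ and $h=\chi(\rho)\sin\theta$. In the variables $(\rho,\theta)$, the Laplacian of $h$ is $(\chi''-\chi)\sin\theta$. By conformal invariance,
\[
\int_\R(\chi''-\chi)J\,d\rho=\iint_\PP(m-\psi)(h_{\phi\phi}+h_{\psi\psi})\,d\phi\,d\psi .
\]
We integrate by parts. Because $h=0$ on the bed, the right side equals
\begin{equation}\label{green}
\int_0^\ell h(\phi,m)\,d\phi-m\int_0^\ell h_\psi(\phi,0)\,d\phi+\int_0^m(m-\psi)\,h_\phi\Big|_{\phi=0}^{\phi=\ell}\,d\psi .
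\end{equation}
For a solitary wave we apply this on $0<\phi<\ell'$ and let $\ell'\to\infty$. The contribution of the side $\phi=\ell'$ tends to zero, since $\omega$ tends to a constant and has bounded second derivatives.

By \eqref{bern}, we have $\sin\theta\,d\phi=g^{-1}e^{3\rho}d\rho$ on the top. So the first term of \eqref{green} is $g^{-1}\int_{\rho_0}^{\rho_1}\chi e^{3\rho}d\rho$. By \eqref{CR}, we have $h_\psi=\chi\rho_\phi$ on the bed and $h_\phi=-\chi\rho_\psi$ on the vertical sides. Hence the other terms add up to $-\int(m-\psi)\chi\,d\rho$, taken along the path of Lemma~\ref{lem:hodo}. This is $-\int_{\rho_0}^{\rho_1}G_0\chi\,d\rho$.

Thus, as a distribution on $\R$, $J''-J$ equals the right side of \eqref{ode} extended by zero. That function is bounded, so $J\in C^{1,1}(\R)$.
\end{proof}

\section{Bounds in terms of the depth}\label{sect:depth}

\subsection{Proof of the main result}

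We estimate $J$ from below by starting at the trough, and from above by looking toward the crest. Throughout, $q=e^\rho$.

\begin{lemma}\label{lem:lower}
For $q_0\le q\le q_1$ we have
\begin{equation}\label{lower}
qJ(\rho)\ge\frac{(q_1^2-q^2)^2}{8g}-\frac{m(q_1-q)^2}{2q_1}.
\end{equation}
\end{lemma}

\begin{proof}
We solve \eqref{ode} with zero data at $\rho_1$ and use $G_0\le m$, which gives
\[
J(\rho)=\int_\rho^{\rho_1}\sinh(s-\rho)\Big(\frac{e^{3s}}g-G_0(s)\Big)ds
\ge\int_\rho^{\rho_1}\sinh(s-\rho)\Big(\frac{e^{3s}}g-m\Big)ds .
\]
The last integral is the right side of \eqref{lower} divided by $q$.
\end{proof}

The upper bound is the heart of the matter.

\begin{lemma}\label{lem:upper}
For all $\rho\in\R$ we have $J(\rho)<0.0473\,q^3/g$.
\end{lemma}

We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $N=q_1^3/(gm)$ and $x=q/q_1$. Then \eqref{lower} reads
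\begin{equation}\label{lower2}
N(1-x^2)^2-4(1-x)^2\le\frac{8x}{m}\,J(\rho),\qquad q_0/q_1\le x\le1 .
\end{equation}
Suppose first that $q_0/q_1\ge0.59$. We take $x=q_0/q_1$, where $J=0$, and find
\[
N\le\frac4{(1+x)^2}\le\frac4{1.59^2}<1.6 .
\]
Otherwise we may take $x=0.59$. By Lemma~\ref{lem:upper}, the right side of \eqref{lower2} is less than $0.3784\,Nx^4$. Therefore
\begin{equation}\label{Nbound}
N<\frac{4(1-x)^2}{(1-x^2)^2-0.3784\,x^4}<\frac{0.6724}{0.3791}<1.774 .
\end{equation}
This is the first inequality in \eqref{main}.

By Lemma~\ref{lem:hodo}, $q\le q_1$ on the trough line, so that $m\le q_1d$. For a solitary wave this holds with equality. Now \eqref{height} yields
\[
H<\frac{q_1^2}{2g}=\frac N2\,\frac m{q_1}<0.887\,d .
\]
For a solitary wave $N=\Fr^2$, and $1.774<1.332^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We first bound the unknown term $G_0$ in \eqref{ode} from below by a multiple of $J$. Let $\nu=\pi/(2\theta_*)$ and $b(\theta)=\nu\tan\nu\theta$. Since $\max\Theta<\theta_*$, the function $b$ is smooth and bounded on $\overline\DD$. We introduce the auxiliary function
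\[
Z:=G_\theta+b(\theta)G=\cos\nu\theta\;\partial_\theta\Big(\frac G{\cos\nu\theta}\Big).
\]
Because $G$ is harmonic and $b''=2bb'$, we have
\begin{equation}\label{Z}
\Delta Z=2b'G_\theta+b''G=2b'Z\qquad\text{in }\DD,
\end{equation}
where $b'>0$.

We claim that $Z\le0$. By \eqref{Gtheta}, $Z<bG$. The product $bG$ tends to zero at every point of $\partial\DD$. Indeed, $G$ vanishes on the upper boundary, while on the closed segment $\theta=0$ the factor $b$ vanishes and $G$ is bounded. So if $Z$ were positive somewhere, it would attain a positive maximum inside $\DD$. At that point \eqref{Z} would give $\Delta Z>0$, which is impossible. This proves the claim.

Integrating $Z\le0$ along vertical segments, we obtain
\[
G(\rho,\theta)\le G_0(\rho)\cos\nu\theta\qquad\text{in }\DD .
\]
We insert this in \eqref{def:J} and extend the integration up to $\theta_*$, which gives
\[
J\le G_0\int_0^{\theta_*}\cos\nu\theta\,\sin\theta\,d\theta=\frac{\nu\sin\theta_*-1}{\nu^2-1}\,G_0 .
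\]
Here $2.8892<\nu=90/31.15<2.8893$ and $\sin\theta_*<0.5173$. Hence
\begin{equation}\label{key}
G_0\ge\Lambda J\quad\text{on }(\rho_0,\rho_1),\qquad \Lambda:=14.85 .
\end{equation}

Now let $a=\sqrt{\Lambda-1}$. From \eqref{ode} and \eqref{key},
\[
J''+a^2J\le e^{3\rho}/g .
\]
This holds almost everywhere on $\R$, since $J=0$ outside $(\rho_0,\rho_1)$. We evaluate it at $\rho-t$, multiply by $\sin at$, and integrate over $0<t<\pi/a$. Two integrations by parts yield
\[
a\big(J(\rho)+J(\rho-\pi/a)\big)\le\frac{e^{3\rho}}g\int_0^{\pi/a}e^{-3t}\sin at\,dt
=\frac{e^{3\rho}}g\,\frac{a(1+e^{-3\pi/a})}{a^2+9}.
\]
As $J\ge0$, it follows that
\begin{equation}\label{j}
J(\rho)\le\frac{1+e^{-3\pi/a}}{\Lambda+8}\,\frac{q^3}g .
\end{equation}
Finally, $e^{-3\pi/a}<0.08$ and $1.08/22.85<0.0473$.
\end{proof}

\begin{remark}
If \eqref{key} is replaced by $G_0\ge0$, then \eqref{ode} gives only $J\le q^3/(8g)$, and the choice $x=\frac12$ recovers Starr's bound $\Fr\le\sqrt2$. So the whole gain comes from the sign of $Z$. Even without Theorem~\ref{thm:amick} we may take $\theta_*=\pi/2$. Then \eqref{key} and \eqref{j} hold with $\Lambda=2$, and the choice $x=0.52$ gives $\Fr<1.395$.
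\end{remark}

\subsection{The flow force}

\begin{proof}[Proof of Corollary~\ref{cor:force}]
Consider the polynomial
\[
P(q):=\frac{(q^2-2R)^2}{8g}+mq .
\]
Its positive critical points are the roots of $\frac12q^2+gm/q=R$. At each of them, $P$ equals the flow force of the corresponding uniform stream.

We first identify $J$ on the image of the bed. On the crest line $u=q$, and Bernoulli's condition gives
\begin{equation}\label{crest}
\int_0^m\frac{d\psi}u=\eta(0)=\frac{2R-q_0^2}{2g},\qquad
\FF=\frac{R^2}{2g}-\frac{q_0^4}{8g}+\frac12\int_0^mu\,d\psi .
\end{equation}
Let $\rho$ lie in the image of the bed. For $\rho_0<s<\rho$, the number $G_0(s)$ is the measure of the set of $\psi\in(0,m)$ for which $\log u<s$ on the crest line. We solve \eqref{ode} with zero data at $\rho_0$ and apply Fubini's theorem and \eqref{crest}. The result is
\[
qJ(\rho)=\frac{(q^2-q_0^2)^2}{8g}-\int_0^m\frac{(q-u)^2}{2u}\,d\psi=P(q)-\FF .
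\]

The function $y=J-(P(q)-\FF)/q$ therefore vanishes on an interval. It satisfies $y''-y=m-G_0\ge0$ on $(\rho_0,\rho_1)$. Integrating away from that interval in both directions, we get $y\ge0$, that is,
\begin{equation}\label{PJ}
P(q)-\FF\le qJ(\rho)\qquad\text{for }q_0\le q\le q_1 .
\end{equation}
So $P-\FF$ is nonpositive at $q_0$ and $q_1$, and it is positive inside the image of the bed. Hence it has a positive local maximum in $(q_0,q_1)$. Since $P'$ is strictly convex for $q>0$, the only local maximum of $P$ on $(0,\infty)$ is at the smaller root $c_*$. Thus $\FF_*-\FF=P(c_*)-\FF>0$, and the upper bound follows from \eqref{PJ} and Lemma~\ref{lem:upper} at $q=c_*$.
\end{proof}

\section{Bounds in terms of the wavelength}\label{sect:length}

We now consider a Stokes wave of finite or infinite depth. We again integrate from crest to trough, this time against the harmonic function
\begin{equation}\label{def:h}
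h:=1-\operatorname{Re}\Big(\frac{u-iv}{q_1}\Big)^4=1-t+8ts^2(1-s^2),
\end{equation}
where $x=q/q_1$, $t=x^4$ and $s=\sin\theta$. It is chosen to vanish at the trough. We put $x_0=q_0/q_1$ and $c=2\ell/L$. In infinite depth this $c$ agrees with the limiting speed.

\subsection{Two estimates on the auxiliary function}

\begin{lemma}\label{lem:mean}
Let $y=c/q_1$. Then $x_0\le y\le1$ and
\[
\int_0^\ell h(\phi,m)\,d\phi\le\frac{cL}2\,(1-y^4).
\]
\end{lemma}

\begin{proof}
By \eqref{CR}, the normal derivatives of $\rho$ and $h$ vanish on every side of $\PP$ except the top. The maximum principle then gives $q_0\le q\le q_1$ in $\PP$. Moreover, $\int_0^\ell h\,d\phi$ is an affine function of $\psi$. It is constant, because its derivative vanishes on the bed or, in infinite depth, because it is bounded.

In infinite depth we let $\psi\to-\infty$ and obtain the assertion with equality. In finite depth we evaluate the integral on the bed. There $\int_0^\ell q^{-1}d\phi=L/2$, so the mean value of $1/q$ is $1/c$. Hence $q_0\le c\le q_1$, and by Jensen's inequality the mean value of $q^4$ is at least $c^4$.
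\end{proof}

\begin{lemma}\label{lem:point}
For $0<s\le0.5173$ and $0\le t\le1$ we have
\[
\Phi(s,t):=\frac{1-t}s+8ts(1-s^2)\ \ge\ \lambda(t):=
\begin{cases}
1.93+1.1\,t,& 0\le t\le0.6,\\
5.28\sqrt{t(1-t)},& 0.6<t\le1 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Clearly $\Phi(s,0)>1.93$. Next, $\partial_s\Phi(s,0.6)=-0.4(1-6s^2)^2/s^2\le0$, so that
\[
\Phi(s,0.6)\ge\Phi(0.5173,0.6)>2.59 .
\]
Since $\Phi$ is affine in $t$, this settles the range $t\le0.6$.

The case $t=1$ is trivial. For $0.6\le t<1$, put $r=(1-t)/t\in(0,\frac23]$. Then
\[
\frac{\Phi(s,t)}{\sqrt{t(1-t)}}=\frac{\sqrt r}s+\frac{8s(1-s^2)}{\sqrt r}.
\]
If $s^2\le\frac18$, the right side is at least $2\sqrt{8(1-s^2)}\ge2\sqrt7>5.28$. If $s^2>\frac18$, then $8s^2(1-s^2)>\frac78>r$, so the right side is decreasing in $r$. It is therefore at least its value at $r=\frac23$, which exceeds $2.59/\sqrt{0.24}>5.28$.
\end{proof}

\subsection{Proof of the steepness bound}

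\begin{proof}[Proof of Theorem~\ref{thm:length}]
By \eqref{bern}, we have $d\phi=q_1^3x^2\,dx/(gs)$ on the top, and $0<s<0.5173$ there. Since $h/s=\Phi(s,t)$, Lemma~\ref{lem:point} gives
\[
\int_0^\ell h(\phi,m)\,d\phi\ge\frac{q_1^3}g\,\II(x_0),\qquad \II(x_0):=\int_{x_0}^1\lambda(x^4)\,x^2\,dx .
\]
We combine this with Lemma~\ref{lem:mean} and with $2gH=q_1^2(1-x_0^2)$ to eliminate $g$. The result is
\begin{equation}\label{steep}
\frac HL\le\frac{(1-x_0^2)\,y(1-y^4)}{4\,\II(x_0)} .
\end{equation}

It remains to estimate the right side. Let $x_1=0.6^{1/4}=0.8801\ldots$. For $0\le x_0\le x_1$ we have
\begin{equation}\label{part1}
\int_0^{x_0}\lambda(x^4)\,x^2\,dx=\frac{1.93}3x_0^3+\frac{1.1}7x_0^7\le0.65\,x_0^2,
\end{equation}
and at $x_0=x_1$ this integral exceeds $0.5028$. By concavity, $t^{1/4}\ge1-0.3(1-t)$ on $[0.6,1]$. Hence
\[
\II(x_1)=1.32\int_{0.6}^1t^{1/4}\sqrt{1-t}\,dt\ge1.32\Big(\tfrac23\,(0.4)^{3/2}-0.12\,(0.4)^{5/2}\Big)>0.2065 .
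\]
Adding the two pieces, we get $\II(0)>0.709$.

If $x_0\le x_1$, then \eqref{part1} shows that $\II(x_0)>0.709(1-x_0^2)$. Also $y(1-y^4)\le\frac45\,5^{-1/4}<0.535$. So \eqref{steep} yields
\[
\frac HL<\frac{0.535}{4\cdot0.709}<0.19 .
\]

If $x_0>x_1$, put $\sigma=1-x_0^4<0.4$. Then
\[
\II(x_0)\ge1.32\cdot0.88\cdot\tfrac23\,\sigma^{3/2}>0.77\,\sigma^{3/2},\qquad
1-x_0^2=\frac{\sigma}{1+x_0^2}<\frac\sigma{1.77}.
\]
Moreover $y(1-y^4)\le\sigma$, because $x_0\le y\le1$. Now \eqref{steep} gives $H/L<\sqrt{0.4}/(4\cdot0.77\cdot1.77)<0.12$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:miche}]
Let $z=2\pi d/L$, and note that $\tanh1.35>0.874$. If $z\ge1.35$, then $0.22\tanh z>0.19$, and Theorem~\ref{thm:length} applies. If $z<1.35$, then concavity gives $\tanh z>0.647z$. In that case $0.22\,L\tanh z>0.89\,d$, and Theorem~\ref{thm:depth} applies.
\end{proof}

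\end{document}
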